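# An almost polylogarithmic square function estimate for the moment curve in $\mathbb R^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We replace the loss $C_\varepsilon R^\varepsilon$ in Maldague's $L^7$ square function estimate for the moment curve in $\mathbb R^3$ by $(\log R)^{C\log\log R}$. We also show that a logarithmic loss is necessary. For $4<p<7$ and the locally averaged square function, we obtain a polylogarithmic loss. The proofs are self-contained.

## 1. Introduction

Let $\gamma(t)=(t,t^2,t^3)$. The canonical block over an interval $I$ is
$$\{\xi:\ \xi_1\in I,\ |\xi_2-\xi_1^2|\le |I|^2,\ |\xi_3-3\xi_1\xi_2+2\xi_1^3|\le |I|^3\}.$$
Divide $[0,1]$ into intervals $\theta$ of length $R^{-1/3}$. Let $\mathfrak S_p(R)$ be the least constant such that
$$\Big\|\sum_\theta f_\theta\Big\|_{L^p(\mathbb R^3)}\le \mathfrak S_p(R)\,\Big\|\Big(\sum_\theta|f_\theta|^2\Big)^{1/2}\Big\|_{L^p(\mathbb R^3)}\tag{1.1}$$
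whenever each $f_\theta\in L^2$ has Fourier support in the block over $\theta$.

### Previous results

Counting arguments give $\mathfrak S_6(R)\lesssim1$ [GGPRY]. Maldague [M] proved that $\mathfrak S_7(R)\le C_\varepsilon R^\varepsilon$, and that this fails for $p>7$. Guth and Maldague [GM] proved the corresponding theorem in every dimension. Wave envelope versions are due to Gan, Maldague and Oh [GMO] and to Jeong and Oh [JO]. All these estimates lose $R^\varepsilon$. To my knowledge, no better bound for $\mathfrak S_p(R)$ was known for any $6<p\le7$.

For the cone in $\mathbb R^3$, Cushman, Demeter and Wu [CDW] recently replaced the $R^\varepsilon$ in the $L^4$ estimate of Guth, Wang and Zhang [GWZ] by the sharp factor $(\log R)^{1/4}$. This does not by itself improve (1.1). The argument in [M] also loses powers of $R$ in its broad–narrow reduction, in its pruning, and in the iteration that undoes the pruning.

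### New results

**Theorem 1.** *For $4<p\le 7$ and $R\ge100$,*
$$\mathfrak S_p(R)\le \exp\big(C_p(\log\log R)^2\big).$$
*At the critical exponent,*
$$c\,(\log R)^{1/7}\le \mathfrak S_7(R)\le(\log R)^{C\log\log R}.$$

For an interval $I$ and a fixed integer $N\ge10$, put
$$|x|_I=|I|\sup_{t\in I}|x\cdot\gamma'(t)|,\qquad \omega_I(x)=c_N|I|^6(1+|x|_I)^{-N},$$
where $c_N$ makes $\int\omega_I=1$. Thus $\omega_I$ is adapted to the plank dual to the block over $I$.

**Theorem 2.** *For $4<p<7$, $R\ge100$, and $f_\theta$ as above,*
$$\Big\|\sum_\theta f_\theta\Big\|_p\le(\log R)^{C_{p,N}}\Big\|\Big(\sum_\theta|f_\theta|^2*\omega_\theta\Big)^{1/2}\Big\|_p .$$

Both upper bounds also hold for any fixed dilate of the blocks. We do not decide whether $\mathfrak S_7(R)$ is bounded by a fixed power of $\log R$, and we do not treat higher dimensions.

### Method

We prove a recursion of the form
$$\mathfrak S_p(R)\le(\log R)^C\,\mathfrak S_p(R^{19/20}).$$
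As in [M], we combine a local $L^6$ estimate with the $L^4$ cone estimate through the high–low and pruning method of Guth, Maldague and Wang [GMW]. Four further devices remove the power losses.

1. A random translation, as in [NTV], creates gaps between dyadic intervals. This makes the orthogonality relations exact.
2. We prune by multiplying the original functions by products of cutoffs. The pruned functions are pointwise dominated by the original ones, so the pruning never has to be undone.
3. We prove the local $L^6$ estimate on boxes adapted to two intervals of equal length, uniformly in their separation.
4. If the high frequencies occur at a coarse scale, we localize the cone estimate to a level set of the averaged square function.

## 2. Preliminaries

By an affine change of parameter we may take $R=8^n$, and we may assume that $n$ is large. Constants may depend on $p$, $N$ and the constant $A$ below. We write $a\lessapprox b$ for $a\le n^Cb$, and $\operatorname{spec}g$ for $\operatorname{supp}\widehat g$.

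Let $\mathcal D_k$ be the set of dyadic subintervals of $[0,1)$ of length $2^{-k}$. These have *level* $k$. Let $\mathcal D_k(J)$ be the set of those contained in $J$. An interval $I$ has left endpoint $t_I$, left half $I_-$ and right half $I_+$.

### 2.1. Geometry

Identify $x\in\mathbb R^3$ with the polynomial $P(t)=x\cdot\gamma'(t)$, which has degree at most two. Write $\xi[P]=x\cdot\xi$. Then
$$\xi[1]=\xi_1,\qquad(\gamma(t)-\gamma(s))[P]=\int_s^tP.$$
The dual unit ball of the norm $|\cdot|_I$ is
$$\Pi_I=\{\xi:\ |\xi[P]|\le|I|\sup_I|P|\ \text{ for all }P\}.$$
For $s,t\in I$ and $J\subset I\subset[0,1]$,
$$\gamma(t)-\gamma(s)\in\Pi_I,\qquad \Pi_J\subset\tfrac{|J|}{|I|}\Pi_I,\qquad |I|^3|x|\lesssim|x|_I\lesssim|I||x|.\tag{2.1}$$

Define the linear map $L_I$ by $\gamma(t_I+|I|s)=\gamma(t_I)+L_I\gamma(s)$. Then $\Pi_I=L_I\Pi_{[0,1]}$, $|x|_I=|L_I^Tx|_{[0,1]}$, and $\det L_I=|I|^6$.

Fix $A\ge8$. Call a family $(f_\theta)_{\theta\in\mathcal D_n}$ in $L^2$ *admissible* if
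$$\operatorname{spec}f_\theta\subset\gamma(t_\theta)+A\Pi_\theta .$$
A point of the block over $\theta$ has the form $\gamma(t)+\lambda_2\gamma''(t)/2+\lambda_3\gamma'''(t)/6$, with $t\in\theta$ and $|\lambda_j|\le|\theta|^j$. By Markov's inequality for polynomials, the families in (1.1) are therefore admissible. Write
$$f_I=\sum_{\theta\subset I}f_\theta,\qquad f=\sum_\theta f_\theta,\qquad S=\Big(\sum_\theta|f_\theta|^2\Big)^{1/2},\qquad B_k=\sum_{I\in\mathcal D_k}|f_I|^2*\omega_I.$$

Let $D(n)$ and $D'(n)$ be the least constants such that, for all admissible families,
$$\|f\|_p\le D(n)\|S\|_p,\qquad \|f\|_p\le D'(n)\|B_n^{1/2}\|_p .\tag{2.2}$$
Both are finite, by Cauchy–Schwarz and (2.3) below. Affine rescaling shows that $D$ is nondecreasing. It also shows that for $I\in\mathcal D_k$,
$$\|f_I\|_p\le D(n-k)\Big\|\Big(\sum_{\theta\subset I}|f_\theta|^2\Big)^{1/2}\Big\|_p .$$

### 2.2. Weights and trees

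Let $\|\cdot\|$ be any norm on $\mathbb R^3$, with dual unit ball $\Xi$. Let $\omega$ be the multiple of $(1+\|x\|)^{-N}$ with integral one. If $g$ is bounded and $\operatorname{spec}g$ lies in a translate of $C\Xi$, then
$$|g(y)|^2\lesssim(1+\|x-y\|)^N\,(|g|^2*\omega)(x).\tag{2.3}$$
For $y=x$ this follows from a reproducing formula and Cauchy–Schwarz. The general case follows by comparing translates of $\omega$. By John's theorem the constant does not depend on the norm.

If $J\subset I$, then $\omega_I(y)\lesssim\omega_J(y)$ for $|y|_J\ge1$, by (2.1) and $N\ge6$. Splitting the convolution at $|y|_J=1$ and using $\omega_J*\omega_J\lesssim\omega_J$, we get
$$\omega_I*\omega_J\lesssim\omega_J\qquad(J\subset I).\tag{2.4}$$
Consequently, if $\operatorname{spec}g$ lies in a translate of $C\Pi_J$, then
$$|g|^2*\omega_I\lesssim|g|^2*\omega_J\qquad(J\subset I).\tag{2.5}$$

Given complex numbers $(z_\tau)_{\tau\in\mathcal D_m}$, put $z_I=\sum_{\tau\subset I}z_\tau$. Passing repeatedly to the half with the larger sum shows that, for $I\in\mathcal D_i$,
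$$|z_I|\le\max_{\tau\in\mathcal D_m}|z_\tau|+\sum_{j=i}^{m-1}\ \max_{J\in\mathcal D_j(I)}\min(|z_{J_-}|,|z_{J_+}|).\tag{2.6}$$

### 2.3. Gaps

Let $\eta$ be the power of $2$ with $\frac1{8(n+1)}<\eta\le\frac1{4(n+1)}$. Put $\kappa=\eta^5$, and let $n_*$ be the largest integer with $A2^{n_*-n}\le\kappa$. Then $2^{n-n_*}\lessapprox1$.

Let $I^\circ$ be $I$ with an interval of length $\eta|I|$ removed from each end. Call $\theta\in\mathcal D_n$ *good* if $\theta\subset I^\circ$ for every dyadic $I\supset\theta$ of level at most $n_*$. The proportion $\pi_0$ of good intervals is at least $1-2\eta(n+1)\ge\frac12$. Call an admissible family *gapped* if $f_\theta=0$ unless $\theta$ is good.

**Lemma 3.** *If either inequality in (2.2) holds with some constant for all gapped families, it holds with four times that constant for all admissible families.*

*Proof.* Let $u$ be uniformly distributed in $2^{-n}\mathbb Z\cap[0,1)$. Then
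$$f=\pi_0^{-1}\,\mathbb E_u\sum_{\theta:\ \theta+u\ (\mathrm{mod}\ 1)\text{ is good}}f_\theta .$$
Split the sum according to whether $\theta+u\subset[0,1)$. The reparametrizations $t\mapsto t+u$ and $t\mapsto t+u-1$ turn the two parts into gapped families. ∎

Let $X=\{t_\theta:\theta\text{ good}\}$. For a gapped family and $I$ of level at most $n_*$, (2.1) gives
$$\operatorname{spec}f_I\subset\gamma(X\cap I)+\kappa\Pi_I,\qquad X\cap I\subset I^\circ.\tag{2.7}$$

## 3. Cone estimates

In this section $0\le k\le n$, $\rho=2^{-k}$, and $I$ ranges over $\mathcal D_k$. Define the cone planks
$$\Gamma_I^0=\{\xi\in2\Pi_I:\xi_1\ge\eta|I|/2\},\qquad\Gamma_I=\{\xi\in3\Pi_I:\xi_1\ge\eta|I|/4\}.$$

The next lemma is a form of the theorem of [CDW], without the sharp power of the logarithm. Like their argument, the proof uses the crossing of chords. We include it because we need polynomial dependence on $\eta$.

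**Lemma 4.** *If $h_I\in L^2$ and $\operatorname{spec}h_I\subset\Gamma_I$, then*
$$\Big\|\sum_I h_I\Big\|_4\lessapprox\Big\|\Big(\sum_I|h_I|^2\Big)^{1/2}\Big\|_4.$$

*Proof.* After splitting into $\Lambda=200/\eta$ subfamilies, we may assume that the points $t_I$ in use are $\Lambda\rho$-separated. For $\xi\in\Gamma_I$ and $P(s)=(s-u)(s-v)$, the definition of $\Pi_I$ gives
$$|\xi[P]-\xi_1P(t_I)|\le3\rho^2(|t_I-u|+|t_I-v|+\rho).\tag{3.1}$$

Suppose that $\xi^1+\xi^2=\xi^3+\xi^4$, where $\xi^i$ lies in the plank at the point $t_i$. We claim that one of the following holds:

- $\{t_1,t_2\}=\{t_3,t_4\}$ as multisets;
- the four points are distinct, and exactly one of $t_3,t_4$ lies between $t_1$ and $t_2$.

If neither holds, we are in one of two cases.

(a) Some interval $(u,v)$ contains one pair and neither point of the other. We can take $u,v$ at distance at least $\Lambda\rho/2$ from all four points. By (3.1), $\xi^i[P]$ has the sign of $P(t_i)$. So the two sides of the relation have opposite signs on $P$, a contradiction.

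(b) Some point $t_i$ occurs exactly once, and the other three take values $u,v$, possibly equal. Put $d=\max(|t_i-u|,|t_i-v|)$. By (3.1),
$$|\xi^i[P]|\ge(\eta\Lambda/4-9)\rho^2d=41\rho^2d,$$
while each of the other three terms is at most $9\rho^2d$ in modulus. This is again a contradiction, and the claim follows.

Number the functions in increasing order of $t_I$, and put $s_{ab}=\operatorname{sgn}(a-b)$. For a dyadic interval $J$, let
$$\mathcal A_J=\sum_{a,c}s_{ac}h_a\overline{h_c},$$
where all indices are restricted to intervals in $J$. Then
$$\int|\mathcal A_J|^2=\sum_{a,b,c,d}s_{ac}s_{db}\int h_ah_b\overline{h_ch_d}.$$
The integral on the right is symmetric in $c,d$. If the indices are distinct and exactly one of $c,d$ lies between $a$ and $b$, then $s_{ac}s_{db}=-s_{ad}s_{cb}$. These terms cancel in pairs. By the claim,
$$\int|\mathcal A_J|^2=\sum_{a\ne b}\int|h_a|^2|h_b|^2\le\int\Big(\sum_{I\subset J}|h_I|^2\Big)^2 .$$

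Write $h_J=\sum_{I\subset J}h_I$. For $J$ of level less than $k$,
$$\mathcal A_J-\mathcal A_{J_-}-\mathcal A_{J_+}=2i\operatorname{Im}(h_{J_+}\overline{h_{J_-}}).$$
Multiplying the $h_I$ with $I\subset J_+$ by $i$ gives the real part instead. Hence
$$\int|h_{J_-}h_{J_+}|^2\lesssim\int\Big(\sum_{I\subset J}|h_I|^2\Big)^2.$$
Sum over the intervals $J$ of each level and apply (2.6). ∎

The next lemma is dual to a logarithmic maximal estimate of Córdoba type; compare [C].

**Lemma 5.** *If $u_I\ge0$, then $\|\sum_I u_I*\omega_I\|_2\lessapprox\|\sum_I u_I\|_2$.*

*Proof.* By duality it suffices to show that $\|\max_I v*\omega_I\|_2\lessapprox\|v\|_2$ for $v\ge0$. Define Gaussians $\Phi_t$ by
$$\widehat{\Phi_t}(\xi)=\exp\Big(-\sum_{j=0}^2\big(\rho^{-j-1}\xi[(\cdot-t)^j]\big)^2\Big).$$
The function $\widehat{\Phi_{t_I}}$ is a fixed Gaussian composed with $L_I^{-1}$. Therefore
$$\omega_I(x)\lesssim\sum_{i\ge0}2^{-Ni}\Phi_{t_I}(2^{-i}x).$$
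By dilation invariance, it suffices to bound $\max_I|v*\Phi_{t_I}|$.

The exponent above is a polynomial in $t$ of degree at most four. So $t\mapsto\widehat{\Phi_t}(\xi)$ has total variation at most $4$. Rademacher–Menshov chaining gives
$$\max_I|v*\Phi_{t_I}|\le|v*\Phi_0|+\sum_{j=1}^k\Big(\sum_{J\in\mathcal D_j}|v*(\Phi_{t_J+|J|}-\Phi_{t_J})|^2\Big)^{1/2}.$$
By Plancherel, each of these $k+1$ terms has $L^2$ norm at most $4\|v\|_2$. ∎

**Lemma 6.** *Let $2\le q\le4$. For each $I$, let $\tau(I)\supset I$ be a dyadic interval, and let $b_I\in L^2$ have spectrum in $\Gamma_I^0$. Then*
$$\Big\|\sum_I b_I*\omega_{\tau(I)}\Big\|_q\lessapprox\Big\|\Big(\sum_I|b_I|^2\Big)^{1/2}\Big\|_q.$$

*Proof.* Rescale a smooth cutoff by $L_I$ to obtain $\zeta_I$ such that $0\le\widehat{\zeta_I}\le1$, $\widehat{\zeta_I}=1$ on $\Gamma_I^0$, $\operatorname{spec}\zeta_I\subset\Gamma_I$, and $|\zeta_I|\lesssim\eta^{-N}\omega_I$. Consider the linear map
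$$(u_I)\mapsto\sum_I u_I*\zeta_I*\omega_{\tau(I)}.$$

On $\Gamma_I$ we have $\xi_2/(2\xi_1)=t_I+O(\rho/\eta)$. Thus the $\Gamma_I$ have overlap $O(1/\eta)$, and the map has norm $\lessapprox1$ from $L^2(\ell^2)$ to $L^2$.

By (2.4), $|u_I*\zeta_I*\omega_{\tau(I)}|^2\lessapprox|u_I|^2*\omega_I$. Lemmas 4 and 5 then give norm $\lessapprox1$ from $L^4(\ell^2)$ to $L^4$. Interpolate and take $u_I=b_I$. ∎

## 4. A level set estimate

Throughout this section the family is gapped and $1\le m\le n_*$.

**Proposition 7.** *There is a constant $C_0$ with the following property. Let $\beta>0$ and $\alpha\ge n^{C_0}\beta^{1/2}$, and put $\lambda=n^{C_0}\beta/\alpha$. Let $U$ be a measurable subset of $\{|f|\ge\alpha,\ B_m\le\beta\}$. For $1\le k\le m$, let $\psi_k\ge0$ be a bounded function such that $\psi_k\ge1$ on $U$ and $\operatorname{spec}\psi_k\subset\frac\eta4\Pi_\sigma$ for every $\sigma\in\mathcal D_k$. Then*
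$$\alpha^7|U|\lessapprox\lambda^{-1}\sum_{k=1}^m\int\psi_k^4\Big(\sum_{\sigma\in\mathcal D_k}\min(\lambda,|f_\sigma|)^4*\omega_\sigma\Big)^2 .$$

The choice $\psi_k=1$ is always allowed.

### 4.1. Multiplicative pruning

**Lemma 8.** *Let $\lambda>0$, and let $F\in L^2$ have spectrum in a translate of $2\Pi_I$. There is a function $\chi$ with $0\le\chi\le1$ and $\operatorname{spec}\chi\subset\kappa\Pi_I$ such that*
$$|\chi F|\lesssim\lambda,\qquad(1-\chi)(\lambda+|F|)\lessapprox\lambda^{-1}|F|^2*\omega_I.$$

*Proof.* Fix a Schwartz function $\varphi\ge0$ with integral one and spectrum in a small ball about the origin. For $v\in\mathbb Z^3$, put $\varphi_v(x)=\varphi(\kappa L_I^Tx-v)$. These functions have spectrum in $\kappa\Pi_I$, and they sum to one by Poisson summation.

Put $M_v=\|\varphi_v^{1/2}F\|_\infty$ and
$$\chi=1-\sum_{M_v>\lambda}\varphi_v.$$
The sum is finite because $F$ vanishes at infinity. We have $|\chi F|\le\lambda\sum_v\varphi_v^{1/2}\lesssim\lambda$ and
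$$(1-\chi)(\lambda+|F|)\le2\lambda^{-1}\sum_v\varphi_v^{1/2}M_v^2 .$$
By (2.3), for every $x$,
$$M_v^2\lesssim\kappa^{-N}(1+|\kappa L_I^Tx-v|)^N(|F|^2*\omega_I)(x).$$
Summing in $v$ finishes the proof. ∎

Fix $\lambda>0$. We define functions recursively, from level $m$ to level $0$. Put $a_I=1$ at level $m$, and $a_I=c_{I_-}c_{I_+}$ at coarser levels. Then put
$$F_I=a_If_I,\qquad c_I=\chi_Ia_I,\qquad G_I=c_If_I=\chi_IF_I,$$
where $\chi_I$ is the cutoff given by Lemma 8 for $F_I$.

Thus $c_I$ is the product of the $\chi_J$ over all dyadic $J\subset I$ of level at most $m$. By (2.1), each level contributes at most $\kappa\Pi_I$ to its spectrum. So $a_I$ and $c_I$ have spectra in $(m+1)\kappa\Pi_I\subset\frac14\eta^4\Pi_I$. By (2.7), Lemma 8 applies at each step, and
$$\operatorname{spec}F_I,\ \operatorname{spec}G_I\subset\gamma(X\cap I)+\eta^4\Pi_I,\qquad|G_I|\lesssim\min(\lambda,|f_I|).\tag{4.1}$$

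For $I$ of level less than $m$, put $b_I=a_IG_{I_+}\overline{G_{I_-}}$. The intervals $I_-^\circ$ and $I_+^\circ$ are $\eta|I|$ apart, so $\operatorname{spec}b_I\subset\Gamma_I^0$. Moreover,
$$F_I=c_{I_+}G_{I_-}+c_{I_-}G_{I_+},\qquad|F_I|^2\le|F_{I_-}|^2+|F_{I_+}|^2+2\operatorname{Re}b_I.\tag{4.2}$$

Let $\mu_I$ be the sum of $\omega_{I'}$ over all dyadic $I'$ with $I\subset I'\subset[0,1)$. Define
$$g_{k,J}=\sum_{I\in\mathcal D_k(J)}|F_I|^2*\mu_I,\qquad H_{k,J}=\sum_{I\in\mathcal D_k(J)}b_I*\mu_I .$$

**Lemma 9.** *There is a constant $C_1$ with the following property. Let $J\in\mathcal D_j$ and $j\le k\le m$. Suppose that $B_m(x)\le\beta$ and $|H_{i,J}(x)|\le\beta$ for $k\le i<m$. Then $g_{k,J}(x)\le n^{C_1}\beta$. Moreover, every dyadic $Q\subset J$ of level at most $k$ satisfies*
$$\Big|f_Q(x)-\sum_{\sigma\in\mathcal D_k(Q)}G_\sigma(x)\Big|\le n^{C_1}\beta/\lambda .$$

*Proof.* Since $\mu_I\le\mu_{I_\pm}$, (4.2) gives $g_{i,J}\le g_{i+1,J}+2|H_{i,J}|$. By (2.5), $g_{m,J}\lesssim nB_m$. Hence $g_{i,J}(x)\lesssim n\beta$ for $k\le i\le m$.

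The difference to be estimated equals
$$\sum_{\tau\in\mathcal D_m(Q)}(1-\chi_\tau)F_\tau+\sum_{i=k}^{m-1}\sum_{I\in\mathcal D_i(Q)}(G_{I_-}+G_{I_+}-G_I).$$
By (4.1) and (4.2),
$$|G_{I_-}+G_{I_+}-G_I|\lesssim\lambda(1-c_{I_-})+\lambda(1-c_{I_+})+(1-\chi_I)|F_I|.$$
Also $1-c_I\le\sum_{I'\subset I}(1-\chi_{I'})$, and each $I'$ has at most $m$ strict ancestors. By Lemma 8, the difference is therefore
$$\lesssim n\sum_{i=k}^m\sum_{I\in\mathcal D_i(Q)}(1-\chi_I)(\lambda+|F_I|)\lessapprox\lambda^{-1}\sum_{i=k}^mg_{i,J}.$$
Evaluate at $x$. ∎

### 4.2. Local orthogonality

Let $J,J'\in\mathcal D_j$, with $J$ to the left of $J'$, and let $j<k\le m$. Put
$$\|x\|=2^{-k}\sup_{t\in J\cup J'}|x\cdot\gamma'(t)|,\tag{4.3}$$
and let $\Xi$ be the dual unit ball. For $\sigma\in\mathcal D_k$ contained in $J\cup J'$, we have $|x|_\sigma\le\|x\|$ and $\Pi_\sigma\subset\Xi$. Put
$$(Q_1,Q_2,Q_3)=(J_-,J_+,J'_-),\qquad V_i=\sum_{\sigma\in\mathcal D_k(Q_i)}G_\sigma.$$

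**Lemma 10.** *If $\Psi$ is Schwartz and $\operatorname{spec}\Psi\subset\eta^4\Xi$, then*
$$\int|V_1V_2V_3|^2\Psi=\int\prod_{i=1}^3\Big(\sum_{\sigma\in\mathcal D_k(Q_i)}|G_\sigma|^2\Big)\Psi .$$

*Proof.* Expand the left side, and suppose that $\int\Psi\prod_iG_{\sigma_i}\overline{G_{\sigma_i'}}\ne0$. By (4.1), there are $t_i\in X\cap\sigma_i$ and $s_i\in X\cap\sigma_i'$ with $\sum_i(\gamma(t_i)-\gamma(s_i))\in7\eta^4\Xi$. This means that
$$\Big|\sum_{i=1}^3\int_{s_i}^{t_i}P\Big|\le7\eta^42^{-k}\sup_{J\cup J'}|P|\qquad(\deg P\le2).\tag{4.4}$$
The three pairs $s_i,t_i$ lie in $J_-^\circ$, $J_+^\circ$ and $(J')^\circ$, respectively.

Translate so that $J=[0,h)$ and $J'=[h+d,2h+d)$, with $d\ge0$. Consider the following polynomials.

| $P(s)$ | signs on $J_-^\circ,\ J_+^\circ,\ (J')^\circ$ |
|---|---|
| $1$ | $+,+,+$ |
| $h+d/2-s$ | $+,+,-$ |
| $(s-h/2)(s-h-d)$ | $+,-,+$ |
| $(s-h/2)(s-2h-d)$ | $+,-,-$ |

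Each satisfies $|P|\gtrsim\eta^2\sup_{J\cup J'}|P|$ on the three intervals, uniformly in $h$ and $d$. Indeed, for the linear polynomial the supremum is $O(h+d)$ and the minimum is $\gtrsim\eta(h+d)$. For the quadratics the supremum is $O(h(h+d))$ and the minimum is $\gtrsim\eta^2h(h+d)$.

These polynomials and their negatives realize all eight sign patterns. Choose $P$ so that all three integrals in (4.4) are nonnegative. Then $|t_i-s_i|\lesssim\eta^22^{-k}$ for each $i$. Points of $X$ in different intervals of $\mathcal D_k$ are at least $2\eta2^{-k}$ apart. Since $\eta$ is small, $\sigma_i=\sigma_i'$ for all $i$. ∎

### 4.3. Proof of Proposition 7

Take $C_0=C_1+7$ and prune with the given $\lambda$. Put $\alpha_1=\alpha/n^6$. Then
$$\lambda\le\beta^{1/2}\le\alpha_1/n,\qquad n^{C_1}\beta/\lambda=\alpha_1/n.\tag{4.5}$$

**Step 1: many intervals with two large halves.** Fix $x\in U$. Call a dyadic interval $I$ of level at most $m$ *large* if $|f_I(x)|\ge\alpha/n^4$. The interval $[0,1)$ is large. For $\tau\in\mathcal D_m$, (2.3) gives $|f_\tau(x)|\lesssim\beta^{1/2}$, so $|f_\tau(x)|\le\alpha/(2n^4)$.

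Let $M$ be the number of minimal large intervals. Together with their ancestors, they form a tree with at most $Mm$ vertices, which contains every large interval. The halves of its vertices that are not themselves vertices partition $[0,1)$. None of these is large. Therefore $\alpha\le2Mm\,\alpha/n^4$, and so $M>m^2$.

Apply (2.6) in each minimal large interval. We obtain more than $m^2$ disjoint dyadic intervals $J$, of level less than $m$, with
$$|f_{J_-}(x)|,\ |f_{J_+}(x)|\ge\alpha_1 .$$

**Step 2: two intervals of the same type.** Let $J$ be one of these intervals, and let $j$ be its level. There is an $l$ with $j<l<m$ and $|H_{l,J}(x)|>\beta$. Otherwise Lemma 9 with $k=j+1$, together with (4.1) and (4.5), would give
$$|f_{J_+}(x)|\le C\lambda+\alpha_1/n<\alpha_1.$$
Take the largest such $l$.

There are at most $m^2$ pairs $(j,l)$, so two of our intervals have the same pair. Call the left one $J$ and the right one $J'$. Put $k=l+1$ and use the notation of §4.2. By Lemma 9, at the point $x$ we have
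$$|H_{l,J}|,\ |H_{l,J'}|>\beta,\qquad g_{k,J},\ g_{k,J'}\le n^{C_1}\beta,\qquad|V_1|,|V_2|,|V_3|\ge\alpha_1/2.\tag{4.6}$$
Thus $U$ is covered by the sets $U(J,J',l)$, each consisting of the points of $U$ at which (4.6) holds.

**Step 3: the measure of $U(J,J',l)$.** Let $Z$ be a maximal $1$-separated subset of this set for the norm (4.3). Let $v$ be the volume of the unit ball of that norm. By John's theorem, we may rescale a fixed Schwartz function to obtain $\Psi\ge0$ with
$$\Psi\ge1\text{ on }\{\|y\|\le1\},\qquad\operatorname{spec}\Psi\subset\eta^4\Xi,\qquad\Psi(y)\lesssim(1+\eta^4\|y\|)^{-4N}.$$

For $z\in Z$, (2.3) and (4.6) give
$$\sum_{\sigma\in\mathcal D_k(Q_i)}|G_\sigma(y)|^2\lessapprox\beta(1+\|y-z\|)^N.$$
Lemma 10 now yields
$$\alpha^6|U(J,J',l)|\lessapprox\sum_{z\in Z}\int|V_1V_2V_3|^2\,\Psi(\cdot-z)\lessapprox\beta^3v\,\#Z .$$

The function $\psi_k^2H_{l,J}H_{l,J'}$ has spectrum in $10\Xi$ and modulus at least $\beta^2$ on $Z$. Apply (2.3) at each point of the separated set $Z$ and sum. This gives
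$$\beta^4v\,\#Z\lesssim\int\psi_k^4|H_{l,J}|^2|H_{l,J'}|^2.$$
Combining the last two estimates and summing over $J,J',l$, we obtain
$$\alpha^6\beta|U|\lessapprox\sum_{j<l<m}\int\psi_{l+1}^4\Big(\sum_{J\in\mathcal D_j}|H_{l,J}|^2\Big)^2.\tag{4.7}$$

**Step 4: the cone estimate.** Let $\epsilon_J$ be independent random signs. The integral in (4.7) is at most
$$\mathbb E\int\Big|\psi_{l+1}\sum_{J\in\mathcal D_j}\epsilon_JH_{l,J}\Big|^4.$$
For $I\in\mathcal D_l$, the function $\psi_{l+1}\cdot(b_I*\mu_I)$ has spectrum in $\Gamma_I$. By Lemma 4, the last display is
$$\lessapprox\int\psi_{l+1}^4\Big(\sum_{I\in\mathcal D_l}|b_I*\mu_I|^2\Big)^2 .$$
By Cauchy–Schwarz, (2.5), (4.1) and the pointwise bound $\omega_I\lesssim\omega_{I_\pm}$,
$$|b_I*\mu_I|^2\lessapprox|b_I|^2*\omega_I\lesssim\sum_{\sigma\in\{I_-,I_+\}}\min(\lambda,|f_\sigma|)^4*\omega_\sigma .$$
Since $\alpha/\beta=n^{C_0}/\lambda$, the proposition follows. ∎

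## 5. The upper bounds

Let $4<p\le7$ and $q=p/2$. Consider a gapped family with $f\not\equiv0$, and put
$$T_k=\Big\|\Big(\sum_{\sigma\in\mathcal D_k}|f_\sigma|^q\Big)^{1/q}\Big\|_p .$$

### 5.1. Summing the level sets

Let $1\le m\le n_*$ and $K_0\ge n^{C_0}$. For $\beta\in4^{\mathbb Z}$ and $K\in\{K_0,2K_0,4K_0,\dots\}$, put
$$\Omega_\beta=\{\beta/4<B_m\le\beta\},\qquad U_{K,\beta}=\Omega_\beta\cap\{K\beta^{1/2}\le|f|<2K\beta^{1/2}\}.$$
Outside the sets $U_{K,\beta}$ we have $|f|\le2K_0B_m^{1/2}$. Since $|f|^2\lesssim2^mB_m$, only $O(n)$ values of $K$ occur.

Apply Proposition 7 with $\alpha=K\beta^{1/2}$. Then $\lambda=n^{C_0}\beta^{1/2}/K\le\beta^{1/2}=\alpha/K$. Because $p\le7$, we get
$$\int_{U_{K,\beta}}|f|^p\lessapprox K^{p-7}\sum_{k=1}^mY_k(K,\beta),\tag{5.1}$$
where
$$Y_k(K,\beta)=\lambda^{p-8}\int\psi_k^4\Big(\sum_{\sigma\in\mathcal D_k}\min(\lambda,|f_\sigma|)^4*\omega_\sigma\Big)^2 .$$

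For fixed $K$, the values of $\lambda$ form a geometric progression of ratio $2$. Hence
$$\sum_\beta\lambda^{p-8}\min(\lambda,u)^8\lesssim u^p\qquad(u\ge0).$$
If we take $\psi_k=1$ for every $\beta$, then Lemma 5 and Minkowski's inequality in $\ell^2$ give
$$\sum_\beta Y_k(K,\beta)\lessapprox\int\Big(\sum_{\sigma\in\mathcal D_k}|f_\sigma|^{p/2}\Big)^2=T_k^p.\tag{5.2}$$

### 5.2. Proof of Theorem 2

Normalize $\|B_n^{1/2}\|_p=1$. Take $m=n_*$ and all $\psi_k=1$. By Cauchy–Schwarz and (2.5), $B_m\lessapprox B_n$. Averaging over signs gives
$$T_k\le\Big\|\Big(\sum_{\sigma\in\mathcal D_k}|f_\sigma|^2\Big)^{1/2}\Big\|_p\le D'(n).$$
By (5.1), (5.2) and Lemma 3,
$$D'(n)^p\le n^C\big(K_0^p+K_0^{p-7}D'(n)^p\big),$$
with $C$ independent of $K_0$. Since $p<7$, we can take $K_0$ to be a sufficiently large power of $n$ and absorb the last term. ∎

### 5.3. Proof of the upper bound in Theorem 1

Normalize $\|S\|_p=1$, and put
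$$m=\lfloor n/4\rfloor,\qquad r=\lfloor n/20\rfloor,\qquad\vartheta=\frac{p-4}{p-2},\qquad E_k=D(n-k)^\vartheta D(n)^{1-\vartheta}.$$
The sequence $E_k$ is nonincreasing, and $1\le E_k\le D(n)$. Rescaling and averaging over signs give, respectively,
$$\Big(\sum_{\sigma\in\mathcal D_k}\|f_\sigma\|_p^p\Big)^{1/p}\le D(n-k),\qquad\Big\|\Big(\sum_{\sigma\in\mathcal D_k}|f_\sigma|^2\Big)^{1/2}\Big\|_p\le D(n).$$
Since $1/q=\vartheta/p+(1-\vartheta)/2$, Hölder's inequality yields
$$T_k\le E_k.\tag{5.3}$$

We next bound the averaged square functions. As in [M], we use that sufficiently coarse planks fit inside a ball on which $S$ is essentially constant.

**Lemma 11.** *For $k\le m$, we have $\|B_k\|_q\lessapprox E_k^2$.*

*Proof.* For $\tau\in\mathcal D_k$, expand
$$|f_\tau|^2=\sum_{\sigma\in\mathcal D_{n_*}(\tau)}|f_\sigma|^2+2\operatorname{Re}\sum_{l=k}^{n_*-1}\sum_{I\in\mathcal D_l(\tau)}f_{I_+}\overline{f_{I_-}} .$$
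Convolve with $\omega_\tau$ and sum over $\tau$.

By (2.7), $f_{I_+}\overline{f_{I_-}}$ has spectrum in $\Gamma_I^0$. By Lemma 6 and $q\le4$, the terms of level $l$ contribute, in $L^q$ norm,
$$\lessapprox\Big\|\Big(\sum_{\sigma\in\mathcal D_{l+1}}|f_\sigma|^4\Big)^{1/4}\Big\|_p^2\le T_{l+1}^2\le E_k^2 .$$

For the first sum, let $W(x)=2^{-3n_*}(1+2^{-n_*}|x|)^{-4}$. For $\sigma\in\mathcal D_{n_*}$, the spectrum of $f_\sigma$ has diameter $O(2^{-n_*})$. The proof of (2.3) gives
$$|f_\sigma(x-y)|^2\lesssim(1+2^{-n_*}|y|)^4(|f_\sigma|^2*W)(x).$$
Since $3k\le n_*$, (2.1) shows that $2^{-n_*}|y|\lesssim|y|_\tau$. Integrating against $\omega_\tau(y)$, we get $|f_\sigma|^2*\omega_\tau\lesssim|f_\sigma|^2*W$. The first sum therefore contributes at most $C2^{n-n_*}S^2*W$. Its $L^q$ norm is $\lessapprox1$. ∎

Take $K_0=n^{C_0}$ in §5.1. By Lemma 11, the complement of the sets $U_{K,\beta}$ contributes $\lessapprox E_r^p$ to $\int|f|^p$. It remains to sum (5.1).

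*Fine scales, $k>r$.* Take $\psi_k=1$. By (5.2) and (5.3),
$$\sum_\beta Y_k(K,\beta)\lessapprox E_r^p.$$

*Coarse scales, $k\le r$.* Fix a Schwartz function $\phi\ge0$ that is at least $1$ on the unit ball and has spectrum in the unit ball. Let $\psi^\beta$ be the convolution of $2^{-3m}\phi(2^{-m}\cdot)$ with the indicator of the $2^m$-neighborhood of $\Omega_\beta$.

Then $\psi^\beta\ge1$ on $\Omega_\beta$, and its spectrum lies in the ball of radius $2^{-m}$. Since $2^{3r-m}\lesssim2^{-n/10}$, (2.1) shows that this ball lies in $\frac\eta4\Pi_\sigma$ for every $\sigma\in\mathcal D_k$. So we may take $\psi_k=\psi^\beta$.

The definition of $B_m$ and (2.1) give $B_m(y)\lesssim(1+2^{-m}|x-y|)^NB_m(x)$. Hence
$$\psi^\beta(x)\lesssim\big(1+2^{-m}\operatorname{dist}(x,\Omega_\beta)\big)^{-N}\lesssim\min\big(1,B_m(x)/\beta\big).$$
As $0<q-2<4$, it follows that
$$\sum_\beta\beta^{q-2}(\psi^\beta)^4\lesssim B_m^{q-2}.$$
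Now use $\min(\lambda,|f_\sigma|)^4\le\lambda^2|f_\sigma|^2$ and $\lambda\le\beta^{1/2}$. By Hölder's inequality and Lemma 11,
$$\sum_\beta Y_k(K,\beta)\le\sum_\beta\beta^{q-2}\int(\psi^\beta)^4B_k^2\lesssim\int B_m^{q-2}B_k^2\lessapprox E_r^{p-4}D(n)^4 .$$

*Conclusion.* Sum over $k$ and over the $O(n)$ values of $K$. Since $E_r\le D(n)$, every normalized gapped family satisfies $\|f\|_p^p\lessapprox E_r^{p-4}D(n)^4$. By Lemma 3,
$$D(n)^p\lessapprox\big(D(n-r)^\vartheta D(n)^{1-\vartheta}\big)^{p-4}D(n)^4 .$$
Since $D(n)$ is finite and $\vartheta(p-4)>0$, this gives
$$D(n)\le n^{C}D(n-\lfloor n/20\rfloor)$$
for all large $n$. After $O(\log n)$ iterations the argument of $D$ is bounded. Thus $D(n)\le\exp(C(\log n)^2)$. ∎

## 6. The lower bound

We use the focusing example of [M], together with the classical divergence of $\int_{\mathbb R^3}|\int_0^1e^{2\pi ix\cdot\gamma(t)}dt|^7dx$; see [ACK].

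Put $M=2^n$. Fix a Schwartz function $\phi$ with $\phi(0)=1$ and spectrum in a small ball about the origin. Let
$$f_\theta(x)=e^{2\pi ix\cdot\gamma(t_\theta+|\theta|/2)}\phi(L_\theta^Tx).$$
Its spectrum lies in the block over $\theta$.

**The sum.** For $|x|\le M^{1/2}$,
$$M^{-1}f(x)=\int_0^1e^{2\pi ix\cdot\gamma(t)}dt+O(M^{-1/2}).$$
Take $x=(3ys^2+u,-3ys,y)$, where
$$\tfrac14\le s\le\tfrac34,\qquad C\le y\le cM^{1/2},\qquad|u|\le cy^{1/3}.$$
Up to an additive constant, $x\cdot\gamma(t)=y(t-s)^3+u(t-s)$. The modulus of the integral is therefore
$$y^{-1/3}\Big|\int_{\mathbb R}e^{2\pi i(z^3+uy^{-1/3}z)}dz+O(y^{-2/3})\Big|\gtrsim y^{-1/3},$$
because the Airy function does not vanish at zero. The map $(u,s,y)\mapsto x$ is injective and has Jacobian of modulus $3y$. Hence
$$\int|f|^7\gtrsim M^7\int_C^{cM^{1/2}}y^{-7/3}\,y\,y^{1/3}\,dy\gtrsim nM^7 .$$

**The square function.** Let $\theta^*=\{|x|_\theta\le1\}$, so that $|\theta^*|\sim M^6$, and let $\nu=\sum_\theta1_{\theta^*}$. Since
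$$S(x)^2\lesssim\sum_{i\ge0}2^{-10i}\nu(2^{-i}x),$$
we have $\int S^7\lesssim\int\nu^{7/2}$.

Suppose that $x\in\theta^*$ and $\nu(x)\ge\mu>10$. Consider the polynomial
$$a+bs+cs^2=M^{-1}x\cdot\gamma'(t_\theta+s/M).$$
It has modulus at most one at $\mu$ or more integers, including $0$. Let $d$ be one of these integers of largest modulus, so that $|d|\gtrsim\mu$. Choose another, $d'$, at distance at least $\mu/5$ from both $0$ and $d$.

The divided difference at $0,d,d'$ gives $|c|\lesssim(\mu|d|)^{-1}\lesssim\mu^{-2}$. Since $|b+cd|\le2/|d|$, we also have $|b|\lesssim\mu^{-1}$. Finally, $|a|\le1$. Therefore
$$|\theta^*\cap\{\nu\ge\mu\}|\lesssim\mu^{-3}M^6,$$
and so
$$\int\nu^{7/2}=\sum_\theta\int_{\theta^*}\nu^{5/2}\lesssim M^7 .$$
Thus $\mathfrak S_7(R)^7\gtrsim n\sim\log R$. This completes the proof of Theorem 1. ∎

## References

[ACK] G. I. Arkhipov, V. N. Chubarikov and A. A. Karatsuba, *Trigonometric Sums in Number Theory and Analysis*, de Gruyter, 2004.

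[C] A. Córdoba, *Geometric Fourier analysis*, Ann. Inst. Fourier 32 (1982).

[CDW] A. Cushman, C. Demeter and S. Wu, *Diameter-free reverse inequalities and superorthogonality*, arXiv:2609.13105.

[GGPRY] P. Gressman, S. Guo, L. Pierce, J. Roos and P.-L. Yung, *Reversing a philosophy: from counting to square functions and decoupling*, J. Geom. Anal. 31 (2021).

[GM] L. Guth and D. Maldague, *A sharp square function estimate for the moment curve in $\mathbb R^n$*, arXiv:2309.13759.

[GMO] S. Gan, D. Maldague and C. Oh, *Sharp local smoothing estimates for curve averages*, arXiv:2507.09696.

[GMW] L. Guth, D. Maldague and H. Wang, *Improved decoupling for the parabola*, J. Eur. Math. Soc. 26 (2024).

[GWZ] L. Guth, H. Wang and R. Zhang, *A sharp square function estimate for the cone in $\mathbb R^3$*, Ann. of Math. 192 (2020), 551–581.

[JO] S. Jeong and C. Oh, *Amplitude dependent wave envelope type estimates for moment curves and applications*, arXiv:2611.26581.

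[M] D. Maldague, *A sharp square function estimate for the moment curve in $\mathbb R^3$*, arXiv:2210.17436.

[NTV] F. Nazarov, S. Treil and A. Volberg, *The $Tb$-theorem on non-homogeneous spaces*, Acta Math. 190 (2003).
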